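# Misspecified Experimentation and Evolutionary Stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask whether misspecified models can displace correct ones when models are unobservable, so that errors have no commitment value. Agents are Bayesian and observe only the consequences of their own actions. For every distribution of situations with a unique optimal action, we construct a misspecified model under which a myopic agent earns the full-information payoff in the long run. The model can be finite when there are finitely many situations. Under a confounding condition, no correctly specified agent earns this payoff, whatever her discount factor. We also exhibit a single prior under which every myopic or discounted Bayesian attains the Lai–Robbins regret bound, with its exact constant, in almost every situation. In confounded decision problems, and in anonymous games with rich private situations, a misspecified model is therefore stable against all entrants and drives each correctly specified model to extinction once lifetimes are long enough.

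## 1 Introduction

Which models of the world survive when models spread according to the payoffs they earn? He and Libgober (2025) show that misspecified inference can defeat correct inference in games. Their mechanism is commitment: opponents observe an agent's model and respond to the behavior it induces. They also note that their correctly specified model cannot be fragile in a decision problem, or when there is one situation and models are unobservable. This suggests that selection favors errors only when others can see them.

We show that selection can favor errors that nobody sees. A model determines which data its adherents collect, and a correct model eventually tells them to stop experimenting. A suitable wrong model keeps them experimenting forever, and at a vanishing frequency. It does so with ordinary Bayesian updating and ordinary optimization.

### 1.1 Summary of the Setup

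An agent repeatedly chooses among finitely many actions and observes the consequence of the chosen one. The distributions of consequences, called her *situation*, are unknown to her. They may depend on the play of a population of anonymous opponents. Her *model* is a prior over situations. We hold the model and the discount factor fixed, and measure fitness by average objective payoff over a long life.

### 1.2 Experimentation and the Viability of Misspecifications

Call the distribution of situations *confounded* if the consequences of some action do not always reveal whether that action is optimal. Theorem 1, a form of the classical incomplete-learning result, says that every correctly specified agent then suffers a permanent loss. Our two main results show that other Bayesians need not.

- Theorem 2 constructs a misspecified model under which a myopic agent suffers no long-run loss. The true situation lies outside the model's closed support.
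- Theorem 3 constructs one countably supported prior under which cumulative losses match the Lai–Robbins lower bound, including its constant. This holds at every discount factor and in almost every situation.

Theorem 4 draws the evolutionary conclusion. A model that is stable against all entrants exists, and no correctly specified model is stable. When situations have a positive density, every stable model is certain of an event of objective probability zero.

### 1.3 Related Literature

Ely and Yilankaya (2001), Ok and Vega-Redondo (2001), and Dekel, Ely and Yilankaya (2007) establish the importance of observability in preference evolution. For single agents, Fudenberg and Lanzani (2023) study the selection of models whose adherents learn from their predecessors' data. Frick, Iijima and Ishii (2024) rank learning biases under exogenous signals. Our agents generate their own data.

Incomplete learning goes back to Rothschild (1974). See also Brezzi and Lai (2000), Banihashem, Hajiaghayi, Shin and Slivkins (2023) for myopic agents with correlated priors that have a positive density, and Kaji, Kandori and Yamamoto (2026) for continuous actions. Theorem 1 follows this line of argument. Fudenberg and Levine (1993) obtain Nash equilibrium from steady-state learning by letting agents become patient. We obtain it with myopic agents.

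It is known that misspecified or irregular priors can keep behavior from settling (Nyarko, 1991; Feldman, 1991; Fudenberg, Romanyuk and Strack, 2017). Our finite model uses the mechanism of Fudenberg, Lanzani and Strack (2021): beliefs oscillate between parameters that fit equally well. What we add is that such perpetual experimentation can be made exactly efficient.

The optimal regret rate is due to Lai and Robbins (1985) and Burnetas and Katehakis (1996). Known ways of learning efficiently build exploration into the decision rule, for example through randomization or a bias that grows over time (Kumar and Becker, 1982). We know of no earlier fixed prior under which myopic optimization attains the optimal rate.

Our constructions draw on three further ideas. The behavior in Theorem 2 resembles the aspiration rules of Gilboa and Schmeidler (1996) and Tamatsukuri and Takahashi (2019). The posterior in Theorem 3 approximately reproduces the IMED index of Honda and Takemura (2015). That data can eventually reveal a mean not to be a simple fraction is an idea of Cover (1973).

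## 2 Environment and Stability Concept

### 2.1 Objective Primitives

There are actions $A=\{1,\dots,K\}$ with $K\ge2$, and a finite set $Y$ of consequences. Utility $\pi:Y\to[0,1]$ has minimum $0$ and maximum $1$. Let $\Delta$ be the set of distributions on $Y$, and $\Delta^\circ$ those with full support. Write $\|\cdot\|$ for the $\ell^1$ norm and $v(p)=\sum_y\pi(y)p(y)$.

A *situation* is $G\in(\Delta^\circ)^A$. Each use of action $a$ produces an independent draw from $G_a$. Action $a$ has *value* $v_a=v(G_a)$, and $v^*=\max_av_a$. An agent's situation is drawn once from a Borel distribution $q$, under which the optimal action is almost surely unique.

Let $q_a^+$ be the marginal on $G_a$ of the restriction of $q$ to situations where $a$ is optimal. Define $q_a^-$ in the same way for situations where $a$ is suboptimal.

**Definition 1.** The distribution $q$ is *confounded* if $q_a^+$ and $q_a^-$ are not mutually singular for some $a$.

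Every $q$ with a positive density is confounded. A finitely supported $q$ is confounded if two of its situations have the same $G_a$ and $a$ is optimal in just one of them.

### 2.2 Models and Policies

A *model* is a prior $\mu$ over parameters $\theta\in(\Delta^\circ)^A$. Its closed support in $\Delta^A$ is $\Theta$. The model is

- *correctly specified* if $q\ll\mu$, so that it contains a grain of truth in the sense of Kalai and Lehrer (1993);
- *singular* if $\mu\perp q$;
- *strictly misspecified* if $q(\Theta)=0$.

A finite model is correctly specified exactly when it contains every situation in the support of $q$, as in He and Libgober (2025). A strictly misspecified model is singular, and is misspecified in the sense of Esponda and Pouzo (2016) in almost every situation.

A *policy* maps histories to distributions over actions. Let $\mathbb P_t$ and $\mathbb E_t$ denote the posterior after $t$ periods. A policy is *admissible* if there is $\lambda<\infty$ such that every action $b$ it may choose satisfies

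$$\max_a\mathbb E_tv(\theta_a)-\mathbb E_tv(\theta_b)\le\lambda\,\mathbb E_t\|\theta_b-\mathbb E_t\theta_b\|.\tag{1}$$

Thus the agent pays for an experiment only in proportion to her uncertainty about it. The policy is *myopic* if (1) holds with $\lambda=0$.

**Lemma 1.** *For every $\delta\in[0,1)$, a policy that maximizes subjective $\delta$-discounted utility after every history is admissible.*

A *type* is a model together with an admissible policy. Let $N_a(T)$ count the uses of $a$ in the first $T$ periods. The type's *regret* is

$$R_T(G)=\sum_a(v^*-v_a)\,\mathbb E_GN_a(T).$$

The type is *efficient* if $R_T(G)/T\to0$ for $q$-almost every $G$.

### 2.3 Evolutionary Stability of Models

Society consists of overlapping generations of agents who live for $T$ periods. We consider two environments.

**(D) Decision problems.** Situations are drawn from a fixed confounded $q$.

**(M) Anonymous matching.** At birth, each agent independently draws an array $F\in(\Delta^\circ)^{A\times A}$ from a distribution with a positive density. She does not observe it. Each period she meets a random opponent. If she plays $a$ and the opponent plays $a'$, she observes only a consequence drawn from $F(a,a')$.

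In (M), if aggregate play is $\sigma$, an agent's situation is $G_a=\sum_{a'}\sigma(a')F(a,a')$. Let $q_\sigma$ be its law. Each $q_\sigma$ is equivalent to Lebesgue measure (Appendix A.5), so we take $q$ to be uniform when applying the definitions above. In (D), put $q_\sigma=q$.

Given the population shares of finitely many types, a *steady state* is a $\sigma$ that equals the average lifetime action frequency of agents facing $q_\sigma$. One exists by Brouwer's theorem. The *fitness* of type $i$ is

$$W_i(T,\sigma)=\int\big(v^*-R^i_T(G)/T\big)\,dq_\sigma(G).$$

**Definition 2.** Type $i$ is *stable* against type $j$ if $\limsup_T\sup_\sigma(W_j-W_i)\le0$. It is *fragile* against $j$ if $\liminf_T\inf_\sigma(W_j-W_i)>0$.

Because these conditions range over all $\sigma$, they cover every steady state, at all population shares, whichever other types are present.

### 2.4 Discussion

As in the learning foundation of He and Libgober, types stay fixed while the horizon grows. This order matters. For a given $T$, nobody outperforms an agent who has prior $q_\sigma$ and maximizes her undiscounted $T$-period payoff. Our claim is that no fixed correct model, paired with a fixed discount factor, approaches her performance.

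Our results do not contradict theirs. They call a model fragile if it does worse in every equilibrium, and in a decision problem one equilibrium has all correctly specified agents knowing the truth. We evaluate the outcomes that learning produces, and it does not bring all of those agents to that equilibrium.

## 3 Illustrative Example

There are two actions, and each yields a success or a failure. Action 1 succeeds with probability $1/2$. Action 2 succeeds with probability $3/4$ or $1/4$, and the two situations are equally likely.

Consider an agent who knows all this. By (1), there is an $n$ such that she abandons action 2 for good once its failures exceed its successes by $n$. When action 2 is the better action, she abandons it with probability at least $3^{-n}$. Her long-run loss per period is at least $3^{-n}/8$.

Now consider a myopic agent who believes that each action independently succeeds with probability $0.4$ or $0.6$, with equal odds. She is wrong about both actions in both situations. She chooses the action with the higher score, defined as successes minus failures.

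The score of action 1 is a fair random walk. If action 2 is better, its score is bounded below, so the score of action 1 eventually falls beneath it and action 1 is never used again. If action 2 is worse, its score falls linearly in its number of uses, while the score of action 1 is $o(t)$. So action 2 is used only $o(t)$ times. The misspecified agent has no long-run loss in either situation.

## 4 When Does Misinference Defeat Rationality?

### 4.1 The Cost of a Grain of Truth

**Theorem 1.** *A type with model $\mu$ satisfies $\int\liminf_TR_T(G)/T\,dq(G)>0$ if either*

1. *$q$ is confounded and $\mu$ is correctly specified, or*
2. *$q$ has a positive density and $\mu$ is not singular.*

*If $K=2$ and $q$ is not confounded, every type with model $q$ is efficient.*

A Bayesian expects to stop experimenting. If her model contains a grain of truth, she does stop. Confounding then implies that she sometimes stops at the wrong action.

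### 4.2 Efficient Misspecified Models

**Theorem 2.** *For every $q$ there is a strictly misspecified model such that, for $q$-almost every $G$ and under every myopic policy, the frequency of the optimal action converges to one almost surely. If $q$ has finite support, the model can be chosen finite.*

So in a confounded problem with finitely many situations, efficient finite models exist, and each of them omits a true situation.

The model says that every action has one of two grades, high or low, and the agent infers the values of the two grades from her data. Given those values, she prefers the action with the largest cumulative payoff in excess of an aspiration level that lies between them. The aspiration level tracks her average payoff.

For general $q$, the high grade is confined to a countable grid, while the low grade varies continuously. Long experience with one action then convinces the agent that it has the low grade, and she tries the others again.

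### 4.3 Learning at the Optimal Rate

Efficiency only requires regret $o(T)$. We now show that a Bayesian can attain the best possible rate, with one prior for all discount factors.

Let $d=|Y|-1$ and fix $\xi\in\Delta^\circ$. Define the grid

$$\mathcal D=\{p\in\Delta^\circ:2^j(p-\xi)\in\mathbb Z^Y\text{ for some }j\ge0\}.$$

The *height* $H(p)$ is the smallest such $2^j$. The *rank* of $a$ under $\theta$ is $r_a(\theta)=1+\#\{k:v(\theta_k)<v(\theta_a)\}$. Define a prior on $\mathcal D^A$ by

$$\mu^\star(\theta)\ \propto\ \prod_{a\in A}H(\theta_a)^{-d-2r_a(\theta)}.\tag{2}$$

Its adherents believe that better actions have rounder probabilities.

Call $p\in\Delta^\circ$ *generic* if for each $\varepsilon>0$ there is $c>0$ such that $\|p-p'\|\ge cH(p')^{-1-\varepsilon}$ for all $p'\in\mathcal D$. Call $G$ generic if every $G_a$ is. Finally, let

$$I(p,u)=\min\{\mathrm{KL}(p\,\|\,p'):p'\in\Delta,\ v(p')\ge u\}.$$

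**Theorem 3.** *Under $\mu^\star$ and any admissible policy, every generic $G$ with a unique optimal action satisfies*

$$\lim_{T\to\infty}\frac{R_T(G)}{\log T}=\sum_{b:\,v_b<v^*}\frac{v^*-v_b}{I(G_b,v^*)}.\tag{3}$$

*For every $\xi$, Lebesgue-almost every $G$ is generic. For every $q$ and almost every $\xi$, $q$-almost every $G$ is generic.*

The right side of (3) is the Lai–Robbins bound in the form given by Burnetas and Katehakis. No policy whose regret is subpolynomial in all generic situations does better.

Here is the intuition. After about $t$ observations of the leading action, only grid points of height roughly $\sqrt t$ or more fit its data. By (2), lowering its rank by one then raises the prior weight by a factor of roughly $t$. This favors the hypothesis that a rival $b$ is better. The evidence against that hypothesis is about $\exp(N_bI(G_b,v^*))$. The two balance at $N_b=\log t/I(G_b,v^*)$.

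The closed support of $\mu^\star$ is all of $\Delta^A$, although $\mu^\star$ gives probability zero to the set of generic situations. Hence Theorem 1 would be false if correct specification meant only that the truth lies in the closed support. Two models with the same support, and so the same Berk–Nash equilibria, can have different long-run fitness.

## 5 Evolutionary Stability without Observability

**Theorem 4.** *In environment (D) or (M), there is a myopic, strictly misspecified type $*$ with the following properties.*

1. *It is stable against every type.*
2. *Every correctly specified type is fragile against it. In (M), so is every type whose model is not singular.*
3. *As $T\to\infty$, every limit point $\sigma$ of steady states of a society of type $*$ satisfies $\sigma(a)=q_\sigma\{a\text{ is optimal}\}$ for all $a$.*

*Properties 1–3 also hold for $\mu^\star$ with any admissible policy, for almost every $\xi$.*

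Property 3 says that aggregate play is a Bayesian Nash equilibrium of the true game in which each agent knows her own $F$.

Property 2 gives extinction. Fix a correctly specified type $i$. There is $c>0$ such that $W_*-W_i\ge c$ for all large $T$ and all $\sigma$. Under the replicator dynamic, the log ratio of the two population shares then falls at rate at least $c$. This holds for any selection of steady states and any positive initial share of type $*$.

## 6 Concluding Discussion

Misspecified inference does not need commitment value to take hold. It is enough that agents learn from their own actions, discount the future, and face confounded situations. Selection then eliminates each correct model in favor of one whose adherents are wrong about the world and yet almost always take the right action.

The results have limits. Theorem 2 concerns myopic agents, while the prior that works at all discount factors is singular but not strictly misspecified. In games we use privately drawn situations, so that aggregate play cannot concentrate agents on a model's exceptional set. We also construct the successful models without explaining how they first arise.

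## Appendix A: Omitted Proofs

We draw in advance an i.i.d. sequence of consequences for each action. The $n$th use of the action reveals the $n$th term. "Date $t$" means after $t$ periods, and $N_a=N_a(t)$. Positive constants $c$ and $C$ may change from line to line.

### A.1 Proof of Lemma 1

Let $V(\nu)$ be the normalized optimal value at belief $\nu$. It is a supremum of integrals of $[0,1]$-valued functions, so it is 1-Lipschitz in total variation. By Bayes' rule, playing $b$ moves the belief by $\frac12\mathbb E_\nu\|\theta_b-\mathbb E_\nu\theta_b\|$ in expected total variation. If $b$ is optimal, then

$$V(\nu)\le(1-\delta)\mathbb E_\nu v(\theta_b)+\delta V(\nu)+\tfrac\delta2\,\mathbb E_\nu\|\theta_b-\mathbb E_\nu\theta_b\|.$$

Since $V(\nu)\ge\max_a\mathbb E_\nu v(\theta_a)$, (1) holds with $\lambda=\delta/(2-2\delta)$. ∎

### A.2 Proof of Theorem 1

First draw $\theta$ from $\mu$ and generate the data from $\theta$. On the event that $a$ is used infinitely often, the infinite history determines $\theta_a$. By Lévy's theorem, the posterior variance of $\theta_a$ tends to zero on this event. So (1) gives, almost surely on this event,

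$$v(\theta_a)\ge\mathbb E_\infty v(\theta_b)\quad\text{for all }b.\tag{4}$$

In particular, for $\mu$-almost every $\theta$, almost surely all actions used infinitely often have the same value.

In either case of the theorem there are an action $a$ and a Borel set $E$ such that $a$ is uniquely optimal on $E$, $q|_E\ll\mu$, and the $a$-marginal of $q|_E$ is not singular to $q_a^-$. In case 1, take $a$ from Definition 1 and let $E$ be the set where it is uniquely optimal. In case 2, use the Lebesgue decomposition of $q$ with respect to $\mu$, and note that each $q_a^-$ is equivalent to Lebesgue measure on $\Delta^\circ$.

Let $B$ be the set of $p\in\Delta^\circ$ with the following property: after some finite history that the policy can generate, the agent plays $a$ forever with positive probability if its further consequences are i.i.d. from $p$. This set is Borel.

Suppose that the integral in the theorem is zero. Then for $q$-almost every $G\in E$, action $a$ is almost surely used infinitely often. Since $q|_E\ll\mu$, the first paragraph shows that eventually only $a$ is used. There are countably many finite histories, so $G_a\in B$. It follows that $q_a^-(B)>0$.

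Now take any $G$ with $G_a\in B$ and $a$ suboptimal. The relevant history has positive probability under $G$, by full support. So $a$ is eventually played forever with positive probability, and $\liminf R_T(G)/T>0$. Such $G$ have positive $q$-measure, a contradiction.

Finally, let $K=2$ and $\mu=q$, with $q$ not confounded. Then $\theta_a$ almost surely determines whether $a$ is optimal. The event that $a$ is suboptimal and used infinitely often is therefore determined by the infinite history. On it, $\mathbb E_\infty[v(\theta_b)-v(\theta_a)]>0$ for the other action $b$. By (4) the event is null, and bounded convergence gives efficiency. ∎

### A.3 Proof of Theorem 2

**Two-grade models.** For $x\in(0,1)$, let $p_x(y)=\exp(s(x)\pi(y)-\psi(x))$ be the distribution of this exponential form with $v(p_x)=x$. The function $s$ is smooth and $s'>0$. Put $f(u,x)=s(x)u-\psi(x)$, so that $\partial f/\partial x=s'(x)(u-x)$.

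If action $a$ has average payoff $\hat x_a$, its likelihood under $p_x$ is

$$L_a(x)=\exp(N_af(\hat x_a,x))\le1,$$

which is single-peaked at $\hat x_a$. For $l<h$ there is a unique $z=z(l,h)\in(l,h)$ with $f(z,l)=f(z,h)$, and

$$\log\frac{L_a(h)}{L_a(l)}=(s(h)-s(l))X_a(z),\qquad X_a(z):=N_a(\hat x_a-z).$$

For an unused action, $L_a=1$ and $X_a=0$.

Given a distribution $m$ over pairs $l<h$, define a model as follows. Draw $(l,h)$ from $m$, and assign $p_l$ or $p_h$ to each action by independent fair coins. Then $\mathbb E_t[v(\theta_a)-v(\theta_b)]$ is a positive multiple of

$$D_{ab}=\int(h-l)\big[L_a(h)L_b(l)-L_a(l)L_b(h)\big]\prod_{k\ne a,b}\big(L_k(h)+L_k(l)\big)\,dm.\tag{5}$$

The integrand has the sign of $X_a(z)-X_b(z)$. A myopic agent does not choose $b$ if $D_{ab}>0$.

**The finite model.** Suppose that $q$ has finite support, and let $\mathcal V$ be the set of all values of actions in its situations. Put

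$$\kappa=\min\{f(x,x)-f(x,x'):x,x'\in\mathcal V,\ x\ne x'\}>0.$$

For each $x\in\mathcal V$, choose $l,h\notin\mathcal V$ with $z(l,h)=x$. Choose them so close to $x$ that $f(\cdot,l)$ and $f(\cdot,h)$ are within $\kappa/3$ of $f(\cdot,x)$ on $[0,1]$. Let $m$ be uniform on these pairs. This model is finite and strictly misspecified.

Let $\bar x$ be the average of all past payoffs. The term $D^x$ of (5) that belongs to $x$ satisfies

$$|D^x|\le Ce^{t(f(\bar x,x)+\kappa/3)},\qquad D^x\ge ce^{t(f(\bar x,x)-\kappa/3)}\ \text{ if }X_a(x)\ge X_b(x)+1.\tag{6}$$

**The general model.** Fix $\chi\in(0,1)$ and put $\Gamma_j=\chi+2^{-j}\mathbb Z$. Draw $j\ge1$ with probability proportional to $8^{-j}$, and draw $l$ uniformly from $(0,1)$. Let $h$ be the smallest point of $\Gamma_j$ above $l$. Let $m$ be the law of $(l,h)$ conditional on $h<1$. Its $l$-marginal has a bounded density.

For each $x$, Borel–Cantelli shows that $\inf_j2^{3j/2}\operatorname{dist}(x,\Gamma_j)>0$ for almost every $\chi$. By Fubini, we can fix $\chi$ so that this holds for all the values of $q$-almost every $G$. Such a value $x$ is not a grid point, and

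$$m\{|h-x|\le r\}\le Cr^2.\tag{7}$$

Every point of $\Theta$ either gives all actions the same value or gives some action a value in $\bigcup_j\Gamma_j$. Hence $q(\Theta)=0$.

For either model, fix a situation $G$ as above. Fix also a realization on which each action's payoff sequence obeys the law of the iterated logarithm.

**Step 1: The worst of the frequent actions is not chosen.** Consider dates along which $N_k/t\to\alpha_k$ for all $k$, and let $J=\{k:\alpha_k>0\}$. Let $b$ and $a$ have the lowest and highest values in $J$, and suppose $v_b<v_a$. We claim that eventually $D_{ab}>0$.

We have $\bar x\to w:=\sum_k\alpha_kv_k\in(v_b,v_a)$. Uniformly in $z$,

$$(X_a(z)-X_b(z))/t\to\alpha_a(v_a-z)+\alpha_b(z-v_b).$$

So for some $\eta>0$, eventually $X_a(z)\ge X_b(z)+1$ on $[v_b-\eta,v_a+\eta]$.

*Finite model.* Since $f$ is affine in its first argument and $s$ is increasing, every $x\in\mathcal V$ above $v_a$ has $f(\bar x,x)\le f(\bar x,v_a)-\kappa$. Likewise, every $x\in\mathcal V$ below $v_b$ has $f(\bar x,x)\le f(\bar x,v_b)-\kappa$. By (6), the positive terms at $v_a$ and $v_b$ outweigh all the negative terms.

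*General model.* Every neighborhood of $(w,w)$ has positive $m$-measure. So the positive part of (5) is at least $e^{t(f(w,w)-o(1))}$.

If $z<v_b-\eta$, then eventually $L_k(l)\le L_k(h)$ for all $k\in J$, and $L_a(l)\le L_a(v_b)$. The negative part of the integrand is therefore at most

$$2^K\min\{1,L_a(v_b)/L_a(h)\}\prod_{k\in J}L_k(h).$$

The product is at most $e^{t(f(w,w)+o(1))}$. Outside a small neighborhood of $h=w$ it is at most $e^{t(f(w,w)-c)}$. Inside that neighborhood, $L_a(v_b)/L_a(h)\le e^{-ct}$.

If $z>v_a+\eta$, the same argument applies to the bound $2^K\min\{1,L_b(v_a)/L_b(l)\}\prod_{k\in J}L_k(l)$. Thus the negative part of (5) is exponentially smaller than the positive part.

**Step 2: Play concentrates on one value.** Let $u$ be the lowest value among actions with $\limsup N_k/t>0$. Let $M_t$ count the uses of actions with value above $u$. By Step 1 and compactness, for each $\gamma>0$ the following holds at all large dates: if $M_t\ge\gamma t$, then no action $b$ with $v_b=u$ and $N_b\ge\gamma t$ is chosen.

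Suppose $\limsup M_t/t>\rho>0$. Take $\gamma\le\rho/(K+2)$ and a large $t_0\ge K/\gamma$ with $M_{t_0}\ge\rho t_0$. Assume that $M_{t'}\ge\gamma t'$ for $t_0\le t'<t$. Between $t_0$ and $t$, each action of value $u$ is then used at most $\gamma t+1$ times. The same is true of each lower action, because its frequency vanishes. Hence

$$M_t\ge\rho t_0+(t-t_0)-K(\gamma t+1)\ge\gamma t.$$

By induction this holds for all $t\ge t_0$. So every action of value $u$ has $\limsup N_b/t\le\gamma$. Since $\gamma$ can be arbitrarily small, this contradicts the definition of $u$.

Thus actions of value $u$ account for all but $o(t)$ periods, and $\bar x\to u$. It remains to rule out $u<v^*$.

**Step 3: $u=v^*$ in the finite model.** Suppose $u<v^*$. Let $a$ be optimal, and let $b$ be an action of value $u$ that is used infinitely often. Then $X_a(u)$ is bounded below. By the law of the iterated logarithm, $X_b(u)\to-\infty$ along a sequence of dates at which $b$ is chosen. Also $f(\bar x,x)\le f(\bar x,u)-\kappa+o(1)$ for $x\in\mathcal V\setminus\{u\}$. By (6), $D_{ab}>0$ at late dates in this sequence, a contradiction.

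**Step 4: $u=v^*$ in the general model.** Suppose $u<v^*$, and let $a$ be the unique optimal action. Choose a scale $j$ so fine that the next point $h_0\in\Gamma_j$ above $u$ lies below every value that exceeds $u$. Choose $U=[u-\eta,u+\eta]\subset(0,1)$ inside $(h_0-2^{-j},h_0)$ and above every value less than $u$. Since $u$ is not a grid point, it has a neighborhood $U'\subset U$ such that $h\in U'$ implies $l\in U$, $m$-almost surely.

*(i) Every $b$ with $v_b<u$ is used finitely often.* Otherwise $X_b(u-\eta)\to-\infty$, while $X_a(z)$ is bounded below uniformly over $z\le h_0$. Let

$$\Lambda=\int_U\prod_kL_k(l)\,dl=e^{t(f(u,u)+o(1))}.$$

The pairs $(l,h_0)$ with $l\in U$ eventually contribute at least $c\Lambda$ to (5). Pairs with $l\notin U$ have $h\notin U'$, so by Step 2 they contribute $o(\Lambda)$ in absolute value.

Now suppose $l\in U$ and the integrand is negative. Then $X_a(z)<X_b(z)\le X_b(u-\eta)$. At large dates this requires that $a$ is used infinitely often and that $z>\hat x_a>h_0$. So $L_k(h)\le L_k(l)$ for every action used infinitely often, and $L_k(h)\le CL_k(l)$ for the others. The integrand is then at least

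$$-C\exp\big((s(h_0)-s(u+\eta))X_b(u-\eta)\big)\prod_kL_k(l).$$

Because $l$ has a bounded density, these pairs also contribute $o(\Lambda)$. So $D_{ab}>0$ at all large dates, a contradiction.

*(ii) No action of value $u$ can remain frequent.* Take $b$ with $v_b=u$, and infinitely many dates at which $b$ is chosen and $N_b\ge\gamma t$, for some $\gamma>0$. Put

$$\Lambda'=\prod_{k:\,v_k=u}\sup_xL_k(x)\prod_{k:\,v_k>u}L_k(h_0).$$

If $v_k=u$ and $|l-u|\le t^{-1/2}$, the law of the iterated logarithm gives $L_k(l)\ge(\log t)^{-C}\sup_xL_k(x)$. By (i), the likelihoods of lower actions are bounded below on $U$. Using the pairs $(l,h_0)$ with $|l-u|\le t^{-1/2}$, the part of (5) containing $L_a(h)L_b(l)$ is at least

$$ct^{-1/2}(\log t)^{-C}\Lambda'.$$

Consider the part containing $L_a(l)L_b(h)$. If $v_k>u$, then $L_k(x)\le CL_k(h_0)$ for all $x\le h_0$. We split the pairs into three sets.

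- Pairs with $|h-u|\le t^{-1/3}$ contribute at most $Ct^{-2/3}\Lambda'$, by (7).
- Other pairs with $h\in U$ contribute at most $Ce^{-ct^{1/3}}\Lambda'$, because of the factor $L_b(h)$.
- Pairs with $h\notin U$ contribute at most $e^{-ct+o(t)}\Lambda'$, because of the same factor and because higher actions have $o(t)$ uses.

Thus $D_{ab}>0$ eventually, a contradiction. Hence $u=v^*$. ∎

### A.4 Proof of Theorem 3

**The grid.** A ball of radius $r$ contains at most $C(1+r2^j)^d$ grid points of height at most $2^j$. So $\sum_{p\in\mathcal D}H(p)^{-d-2}<\infty$, and (2) defines a prior. Every ball of radius $r$ in the affine hull of $\Delta$ that lies inside $\Delta^\circ$ contains a grid point of height at most $C/r$.

Consider the event that $p$ is within $2^{-j(1+\varepsilon)}$ of a grid point of height at most $2^j$. It has Lebesgue measure $O(2^{-j\varepsilon d})$, whether we vary $p$ or $\xi$. Borel–Cantelli and Fubini give the two claims about genericity.

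Let $\hat p_a$ be the empirical distribution of the consequences of $a$, and let $\ell_a(p)=\exp(-N_a\mathrm{KL}(\hat p_a\|p))$. For an unused action, $\ell_a=1$ and $\hat p_a$ is arbitrary. The posterior is proportional to

$$\omega(\theta)=\prod_aH(\theta_a)^{-d-2r_a(\theta)}\ell_a(\theta_a).$$

**Lemma A.1 (rounding).** *Fix $w<1$. There is $C$ such that, at every history and for every $a$ and $p'\in\Delta$, some $p\in\mathcal D$ satisfies*

$$H(p)\le C(N_a+2),\qquad\ell_a(p)\ge\ell_a(p')/e,\qquad v(p)\ge\frac{(N_a+1)v(p')+w}{N_a+2}.$$

*Proof.* Let $\eta=1/(N_a+2)$. The set $(1-\eta)p'+\eta\{p''\in\Delta^\circ:v(p'')>w\}$ contains a ball of radius $c\eta$. So it contains a grid point $p$ of height at most $C/\eta$. Since $p\ge(1-\eta)p'$ coordinatewise, $\ell_a(p)\ge(1-\eta)^{N_a}\ell_a(p')\ge\ell_a(p')/e$. ∎

Rounding every $\hat p_a$ shows that $\sum_\theta\omega(\theta)\ge t^{-C}$ for $t\ge2$. By Pinsker's inequality,

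$$\mathbb P_t\{\|\theta_a-\hat p_a\|>r\}\le t^Ce^{-N_ar^2/2}.\tag{8}$$

Fix a generic $G$ whose unique optimal action is $1$. Let $u$ be the second-highest value. Write $\hat p_a^n$ for the empirical distribution of the first $n$ consequences of $a$.

**Lemma A.2.** *There are $\beta\in(0,1)$ and an integrable random variable $Z\ge2$ such that, almost surely, for all $a$ and $n\ge1$,*

$$n\|\hat p_a^n-G_a\|^2\le6\log\max\{n,Z\},\qquad nI(\hat p_1^n,u)\le(1-\beta)\log Z.\tag{9}$$

*Proof.* Hoeffding's inequality gives $\Pr(n\|\hat p_a^n-G_a\|^2>x)\le2^{|Y|}e^{-x/2}$. With a constant $z$ in place of $Z$, the first condition therefore fails for some $(a,n)$ with probability $O(z^{-2})$. So it holds with an integrable $Z$.

Let $\tau=v^*-u$. For any $p$, the mixture $(1-\tau)G_1+\tau p$ has value at least $u$. By convexity, $I(p,u)\le(1-\tau)\mathrm{KL}(p\|G_1)$. If $I(p,u)>0$, then $v(p)<u$, so also $\mathrm{KL}(p\|G_1)\ge\tau^2/2$.

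Average these two lower bounds on $\mathrm{KL}(p\|G_1)$ with weights $1-\tau/2$ and $\tau/2$. For $x>0$, the inequality $nI(p,u)>x$ then implies

$$n\,\mathrm{KL}(p\|G_1)\ge\rho x+n\tau^3/4,\qquad\rho:=\frac{1-\tau/2}{1-\tau}>1.$$

There are at most $(n+1)^{|Y|}$ possible empirical distributions, and each $p$ among them has probability at most $e^{-n\mathrm{KL}(p\|G_1)}$. So $S=\sup_nnI(\hat p_1^n,u)$ satisfies $\Pr(S>x)\le Ce^{-\rho x}$. Choose $\beta$ with $(1-\beta)\rho>1$. Then $e^{S/(1-\beta)}$ is integrable, and we enlarge $Z$ to exceed it. ∎

**Step 1: A subpolynomial bound.** *For each $\gamma\in(0,1)$ there is a deterministic $n_0$ such that no $b\ne1$ is chosen at a date with $n:=N_b\ge\max\{Z,n_0,t^\gamma\}$.*

At such a date $\log t=O(\log n)$. Put $\zeta=n^{-1/2+\beta/8}$ and $B=\{\|\theta_b-G_b\|\le\zeta\}$. By (8) and (9), $\mathbb P_t(B)\ge1-1/n$ for large $n$. Hence $\mathbb E_tv(\theta_b)=v_b+O(\zeta)$, and the right side of (1) is $O(\zeta)$. It suffices to prove

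$$\mathbb E_tv(\theta_1)\ge v_b+(\log n)^{-C}.\tag{10}$$

If $N_1\ge(\log n)^2$, then (8) and (9) give $\mathbb E_tv(\theta_1)=v^*+o(1)$, which implies (10).

Suppose $N_1<(\log n)^2$. Let $p'$ maximize $\ell_1$ on $\{p\in\Delta:v(p)\ge v_b-\zeta\}$. By (9), $\ell_1(p')\ge n^{-(1-\beta)}$. Round $p'$ with $w=v^*$ to obtain $p$. Then

$$H(p)\le C(\log n)^2,\qquad v(p)\ge v_b+c(\log n)^{-2}>v_b+\zeta.$$

Partition the parameters into

$$E_-=\{v(\theta_1)<v_b-\zeta\},\quad E_0=\{v_b-\zeta\le v(\theta_1)<v(p)\},\quad E_+=\{v(\theta_1)\ge v(p)\}.$$

For $\theta\notin E_+$, replacing $\theta_1$ by $p$ does not raise the rank of any other action. Therefore

$$\omega(\theta)\le H(\theta_1)^{-d-2}H(p)^{d+2K}\,\frac{\ell_1(\theta_1)}{\ell_1(p)}\,\omega(p,\theta_{-1}).\tag{11}$$

On $E_0$ the likelihood ratio is at most $e$. Summing (11) gives $\mathbb P_t(E_0)\le(\log n)^C\,\mathbb P_t(E_+)$.

On $E_-\cap B$ the likelihood ratio is at most $en^{1-\beta}$. Here the replacement lowers the rank of $b$ by one, so (11) holds with an additional factor $H(\theta_b)^{-2}$. Since $G_b$ is generic, $H(\theta_b)^2\ge n^{1-\beta/2}$ on $B$ for large $n$. Summing gives

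$$\mathbb P_t(E_-)\le(\log n)^Cn^{-\beta/2}+1/n.$$

It follows that $\mathbb P_t(E_+)\ge(\log n)^{-C}$. Now (10) follows from

$$\mathbb E_tv(\theta_1)-v_b\ge c(\log n)^{-2}\,\mathbb P_t(E_+)-\zeta-\mathbb P_t(E_-).$$

This proves Step 1. Consequently, for all $t$ and all $b\ne1$,

$$N_b(t)\le\max\{Z,n_0,t^\gamma\}+1.\tag{12}$$

In particular, $R_T(G)=O(T^\gamma)$ for every $\gamma>0$.

**Step 2: The exact constant.** Fix $b\ne1$ and $\varepsilon>0$, and put $I_b=I(G_b,v^*)\in(0,\infty)$. The function $I$ is lower semicontinuous. So we can choose $\eta>0$ such that $(2+4\lambda)\eta<v^*-v_b$ and

$$I(p,v^*-\eta)\ge I_b/(1+\varepsilon)\quad\text{whenever }\|p-G_b\|\le\eta.$$

We claim that for small enough $\gamma\in(0,1/4)$ there is a deterministic $t_0$ such that $b$ is not chosen when

$$t\ge\max\{t_0,Z^{1/\gamma}\},\qquad\|\hat p_b-G_b\|\le\eta,\qquad N_b\ge(1+\varepsilon)^2\log t/I_b.\tag{13}$$

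By (12), $N_k\le2t^\gamma$ for all $k\ne1$, and $N_1\ge t/2$. Now put

$$\zeta=t^{-1/2+\gamma},\qquad B=\{\|\theta_1-G_1\|\le\zeta\},\qquad S_k=\max\{\ell_k(p):v(p)\ge v^*-\zeta\}.$$

By (8) and (9), $\|\hat p_1-G_1\|\le\zeta/2$ and $\mathbb P_t(B)=1-o(1)$. Below, $C_0$ denotes constants that depend only on $d$ and $K$.

*Lower bound on the total weight.* Choose a grid point $\theta_1^\circ$ within $t^{-1/2}$ of $\hat p_1$, with height at most $C\sqrt t$. Since $G_1$ has full support, $\ell_1(\theta^\circ_1)\ge c$. Also $v(\theta_1^\circ)\le v^*+\zeta$.

For $k\ne1$ with $S_k\ge1/t$, round the maximizer in $S_k$, using $w=(1+v^*)/2$. The rounded point has value at least $v^*-\zeta+ct^{-\gamma}>v^*+\zeta$, so it does not add to the rank of action 1. For the remaining $k\ne1$, round $\hat p_k$. Each of these adds at most one to that rank, at the cost of a factor $H(\theta_1^\circ)^{-2}\ge c/t$. All these rounded points have height at most $Ct^\gamma$. Hence

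$$\sum_\theta\omega(\theta)\ge c\,t^{-(d+2)/2-C_0\gamma}\prod_{k\ne1}\max\{1/t,S_k\}.\tag{14}$$

*Upper bound on $B$.* Since $G_1$ is generic, $H(\theta_1)\ge H_0:=t^{1/2-2\gamma}$ on $B$. As $\zeta\le1/H_0$,

$$\sum_{p\in\mathcal D:\,\|p-G_1\|\le\zeta}H(p)^{-d-2}\le C\sum_{j:\,2^j\ge H_0}(2^{-j}+\zeta)^d4^{-j}\le CH_0^{-d-2}.$$

On $B$, each $k\ne1$ either adds one to the rank of action 1 or satisfies $\ell_k(\theta_k)\le S_k$. So

$$\omega(\theta)\le H(\theta_1)^{-d-2}\prod_{k\ne1}H(\theta_k)^{-d-2}\max\{H_0^{-2}\ell_k(\theta_k),S_k\}.$$

Sum this over $B\cap\{\|\theta_b-\hat p_b\|>\eta\}$ and divide by (14). The factors for $k\ne1,b$ cancel up to $Ct^{C_0\gamma}$, leaving

$$\mathbb P_t\big(B\cap\{\|\theta_b-\hat p_b\|>\eta\}\big)\le Ct^{C_0\gamma}\max\{e^{-N_b\eta^2/2},\,tS_b\}.$$

By (13) and the choice of $\eta$, we have $S_b\le t^{-1-\varepsilon}$ and $e^{-N_b\eta^2/2}\le t^{-\eta^2/(2I_b)}$. The right side is therefore $o(1)$ once $C_0\gamma<\min\{\varepsilon,\eta^2/(2I_b)\}$.

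Thus $\mathbb E_t\|\theta_b-G_b\|\le2\eta+o(1)$ and $\mathbb E_tv(\theta_1)=v^*+o(1)$. The left side of (1) is at least $v^*-v_b-2\eta-o(1)$, and the right side is at most $4\lambda\eta+o(1)$. So (1) fails, which proves the claim.

*Counting.* Every use of $b$ violates one of the three conditions in (13).

- By (12), at most $Z+C$ uses violate the first.
- By Hoeffding's inequality, the expected number that violate the second is finite.
- Before date $T$, at most $(1+\varepsilon)^2\log T/I_b+1$ violate the third.

Since $Z$ is integrable and $\varepsilon$ is arbitrary, $\limsup_T\mathbb E_GN_b(T)/\log T\le1/I_b$.

**Step 3: The matching lower bound.** This is the standard argument, in the form of Garivier, Ménard and Stoltz (2019). Generic points are dense, so there is a generic $p$ with $v(p)>v^*$ and $\mathrm{KL}(G_b\|p)\le I_b+\varepsilon$. Let $G'$ be $G$ with $G_b$ replaced by $p$.

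Put $x=\mathbb E_GN_b(T)/T$ and $x'=\mathbb E_{G'}N_b(T)/T$. The chain rule and the data-processing inequality give

$$\mathbb E_GN_b(T)\cdot\mathrm{KL}(G_b\|p)\ge(1-x)\log\frac1{1-x'}-\log2.$$

By Step 1, $x\to0$ and $1-x'=O(T^{\gamma-1})$ for every $\gamma>0$. Hence $\liminf_T\mathbb E_GN_b(T)/\log T\ge1/I_b$. Summing over $b$ proves (3). ∎

### A.5 Proof of Theorem 4

We first show that in (M), each $q_\sigma$ is equivalent to Lebesgue measure and $\sigma\mapsto q_\sigma$ is continuous in total variation.

Fix $\sigma_0$ and an action $a^\circ$ with $\sigma_0(a^\circ)>0$. For $\sigma$ near $\sigma_0$, replace the column $F(\cdot,a^\circ)$ by $G$ and keep the other columns. This is an invertible affine change of variables that depends continuously on $\sigma$. The transformed density is continuous in $\sigma$ in $L^1$, as one sees by approximating with continuous, compactly supported functions. Taking the marginal on $G$ preserves this continuity.

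For each $G\in(\Delta^\circ)^A$, the feasible values of the other columns form an open set. This set is nonempty, because all columns can equal $G$. By Fubini, the marginal density is positive almost everywhere.

In both environments we therefore have the following fact. If measurable functions $g_T$ with values in $[0,1]$ converge $q$-almost everywhere to $g$, then

$$\int g_T\,dq_\sigma\to\int g\,dq_\sigma\quad\text{uniformly in }\sigma.\tag{15}$$

Indeed, these functions of $\sigma$ are equicontinuous and converge pointwise on a compact set.

Let $*$ be any efficient type. Theorem 2 supplies one that is myopic and strictly misspecified, and Theorem 3 supplies those with model $\mu^\star$.

*Property 1.* By (15), $\int R_T^*/T\,dq_\sigma\to0$ uniformly in $\sigma$. Every type has nonnegative regret, so $*$ is stable against it.

*Property 2.* For a type $i$ as in the statement, let $g_T=\inf_{T'\ge T}R^i_{T'}/T'$ and $g=\lim_Tg_T$. By Theorem 1, $\int g\,dq_\sigma>0$ for every $\sigma$. By continuity, this integral is at least $3c$ for some $c>0$ and all $\sigma$. By (15), for all large $T$ and all $\sigma$,

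$$W_*-W_i\ge\int g_T\,dq_\sigma-\int R_T^*/T\,dq_\sigma\ge c.$$

*Property 3.* For type $*$, $\mathbb E_GN_a(T)/T\to\mathbf 1\{a\text{ is optimal}\}$ for $q$-almost every $G$. A steady state satisfies $\sigma_T(a)=\int\mathbb E_GN_a(T)/T\,dq_{\sigma_T}$. Pass to the limit along a convergent subsequence, using (15) and the continuity of $q_\sigma$. ∎
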